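\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Aut{\mathsf{Aut}}
\def\hom{\mathsf{hom}}
\def\pr{\mathsf{pr}}
\def\id{\mathsf{id}}
\def\tw{\mathsf{tw}}
\def\ctw{\mathsf{ctw}}
\def\cw{\mathsf{cw}}
\def\wid{\mathsf{w}}
\def\Fp{\mathbb F_p}
\let\vf=\varphi
\let\sg=\sigma
\let\ve=\varepsilon
\let\sse=\subseteq
\def\ghomk#1#2{\#_{#1}\mathsf{GraphHom}(#2)}
\def\parthom#1#2{\#_{#1}\mathsf{PartHom}(#2)}

\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[Name:] #1 \item[Input:] #2 \item[Output:] #3 \end{description}}

\begin{document}

\title{Counting Homomorphisms Modulo an Integer:\\ Optimal Running Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
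The problem $\ghomk kH$ asks for the number of homomorphisms from a given graph to a fixed graph $H$, modulo $k$. For prime $k$, Kazeminia and Bulatov separated its easy cases from its hard ones, first for square-free $H$ and later for all $H$. We determine how hard the hard cases are. For every $H$ and $k$ we define three integers, one each for treewidth, cutwidth and clique-width, and prove that under the randomized Strong Exponential Time Hypothesis no algorithm has a smaller base of the exponent. We give matching algorithms for every graph $H$ when $k$ is a product of distinct primes, for every modulus $k$ when $H$ is square-free, and for all $H$ and $k$ on inputs of bounded degree. The lower bounds rest on a realization theorem: if a connected graph has no twins and is not a direct product, then, modulo any prime, every function on its vertices is the homomorphism count of a single gadget with pinned vertices.
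\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ assigns a vertex of $H$ to each vertex of $G$ so that edges go to edges. Proper colourings, independent sets and the configurations of many spin systems are homomorphisms to a suitable fixed $H$. Hell and Ne\v set\v ril \cite{HN} classified the complexity of deciding whether such a homomorphism exists, and Dyer and Greenhill \cite{DG} did the same for computing their number $\hom(G,H)$.

A finer question is how fast the hard cases can be solved. If $G$ comes with a decomposition of width $w$, dynamic programming takes time $c^w|G|^{O(1)}$, and one asks for the least base $c$. For deciding colourability, under the Strong Exponential Time Hypothesis (SETH), it was found by Lokshtanov et al.\ \cite{LMS} for treewidth and by Lampis \cite{Lampis} for clique-width. Okrasa and Rz\k a\.zewski \cite{OR} and Ganian et al.\ \cite{GHKOS} extended these results to all $H$, subject to conjectures on projective graphs. Focke et al.\ \cite{FMR} found the treewidth base for exactly counting \emph{list} homomorphisms to any $H$.

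The problem $\ghomk kH$ is to compute $\hom(G,H)$ modulo $k$. Faben and Jerrum \cite{FJ} showed that modulo a prime $p$ one may replace $H$ by an induced subgraph $H^{*p}$ that has no automorphism of order $p$. Their conjecture for $p=2$, later extended to all primes, was that no other cancellation makes the problem easy. It was verified for several classes of graphs \cite{FJ,GGR,GLS,FGRZ,LGCF}. Kazeminia and Bulatov \cite{KB} proved it for all primes and all square-free graphs (graphs without a 4-cycle), and then Bulatov and Kazeminia \cite{BK} proved it in full. G\"obel et al.\ \cite{GLS} noticed that prime powers behave differently: the path on four vertices is easy modulo 2 and hard modulo 4. These results do not give the optimal running time. The closest tight bounds we know are those of Groenland et al.\ \cite{GMNS}. They concern cutwidth and a prime modulus, and treat colourings, with lists or up to renaming the colours.

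In this paper we find the optimal running time for all graphs and all primes, and also for a wide range of composite moduli. Let $\wid$ be one of $\tw,\ctw,\cw$, standing for treewidth, cutwidth and clique-width. Definition~\ref{def:beta} attaches a computable positive integer $\beta_\wid(H,k)$ to every graph and modulus.

\begin{theorem}\label{the:main}
Let $H$ be a graph, $k\ge2$, $\wid\in\{\tw,\ctw,\cw\}$ and $\beta=\beta_\wid(H,k)$. Suppose that the input $G$ comes with a $\wid$-decomposition of width $w$.
\begin{enumerate}
\item[(1)] The problem $\ghomk kH$ can be solved in time $\beta^w|G|^{O(1)}$ in each of the following cases: $k$ is a product of distinct primes; $H$ is square-free; the degree of $G$ is bounded by a constant.
\item[(2)] If $\beta>1$, the problem is $\#_p\mathrm P$-hard for some prime $p\mid k$, even on graphs of bounded degree. Moreover, assuming randomized SETH, for every $\ve\in(0,1)$ there is $\Delta$ such that it cannot be solved in time $(\beta-\ve)^w|G|^{O(1)}$ on graphs of maximum degree at most $\Delta$. For $\wid=\tw$ this holds even for path decompositions.
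\end{enumerate}
\end{theorem}

For a prime modulus $p$ the bases are found as follows. In each component of $H^{*p}$ merge the vertices that have equal neighbourhoods, and record their number as a weight modulo $p$. Split the resulting weighted graphs into indecomposable direct factors. Then $\beta_\tw$ is the largest number of rows or columns in the adjacency matrix of a factor (the biadjacency matrix, if it is bipartite), $\beta_\ctw$ is the largest rank of such a matrix modulo $p$, and $\beta_\cw$ is the largest number of its maximal all-ones submatrices. The distinction between $\beta=1$ and $\beta>1$ is the dichotomy of \cite{KB,BK}, which our proof does not use. As an illustration with composite moduli, counting 10-colourings is polynomial modulo 16, has treewidth base 4 modulo 32, and has treewidth base 6 modulo 64.

We now describe the main difficulty. A hardness proof needs only enough of $H$ to simulate one hard problem, such as counting independent sets. A tight lower bound has to use every state of a vertex or an edge, and the interpolation that achieves this in exact counting \cite{FMR} is not available in a small finite field. Our main technical result supplies every gadget one could ask for. We state a special case here; the general form is Theorem~\ref{the:realization}.

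\begin{theorem}\label{the:realization-intro}
Let $p$ be a prime. Let $F$ be a connected non-bipartite graph with at least two vertices, whose vertices have distinct neighbourhoods, and which is not a direct product of two smaller graphs. For every $f:V(F)^t\to\Fp$ there is a graph $J$, with some vertices pinned to vertices of $F$ and with distinct unpinned vertices $x_1,\dots,x_t$, such that for every $a\in V(F)^t$ the number of homomorphisms $J\to F$ taking $(x_1,\dots,x_t)$ to $a$ equals $f(a)$ modulo $p$.
\end{theorem}

The idea of deducing the existence of gadgets from the automorphisms of direct powers comes from \cite{BK}, and counting isomorphisms by homomorphisms goes back to Lov\'asz \cite{Lovasz}. The step we add is to read every monomial in the values of a gadget as a homomorphism count to a direct power. We show that these monomials are linearly independent, so the values of gadgets satisfy no constraint at all.

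Part (2) of Theorem~\ref{the:main} holds for all $H$ and $k$, but part (1) does not cover the case in which $k$ has a repeated prime factor, $H$ has a 4-cycle, and the degree is unbounded. We do not classify that case in general. Example~\ref{exa:limit} shows that its answer can differ from the bounded degree one, so some hypothesis in part (1) is needed.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\Fp$ for the field with $p$ elements. The graph $H$ and the modulus $k$ are fixed, and hidden constants may depend on them.

\textbf{Graphs.}
Graphs are finite and undirected, without parallel edges. Loops are allowed, both in $H$ and in the input. If $H$ is loopless, an input with a loop has no homomorphism to it, so all results then hold for loopless inputs. Connected graphs are nonempty. The neighbourhood of $v$ is $N(v)$, and $S^\perp=\bigcap_{v\in S}N(v)$ for a nonempty set $S$. Vertices with equal neighbourhoods are \emph{twins}, and a graph without distinct twins is \emph{thin}. The \emph{twin quotient} of a graph has the twin classes as vertices, each weighted by its size. It is thin.

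\textbf{Widths.}
A $\tw$-decomposition is a tree decomposition. A $\ctw$-decomposition is a linear order of the vertices; its width is the largest number of edges passing over a gap between consecutive vertices. A $\cw$-decomposition of width $w$ is an expression that builds the graph from single vertices carrying colours from $[w]$. Its operations are disjoint union, recolouring all vertices of colour $i$ by $j$, and \emph{joining} colours $i\ne j$ by all possible edges. Loops are ignored in all three notions. The size $|G|$ of an input includes its decomposition.

\textbf{Labelled graphs.}
A vertex is \emph{pinned} if its image is prescribed. For a finite set $V$, a \emph{$V$-labelled graph} is a graph $J$ together with a map $V\to V(J)$, not necessarily injective, whose image meets every component. For $a:V\to V(K)$, let $J(K,a)$ be the number of homomorphisms $J\to K$ that send the vertex labelled $v$ to $a(v)$, for all $v$. The \emph{gluing} $J\cdot J'$ is the disjoint union with equally labelled vertices identified. Clearly
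\begin{equation}\label{eq:glue}
(J\cdot J')(K,a)=J(K,a)\,J'(K,a),\qquad \hom(J,K)=\sum_aJ(K,a).
\end{equation}
We enlarge a set of labels by putting the new labels on new isolated vertices.

\textbf{Weighted graphs and products.}
A \emph{$p$-graph} is a connected thin graph $F$ with at least one edge and with weights $\omega_F:V(F)\to\Fp\setminus\{0\}$. It has \emph{sides} $V_L(F)$ and $V_R(F)$. These are the two parts, in a fixed order, if $F$ is bipartite; otherwise both equal $V(F)$. Let $M_F$ be the $V_L(F)\times V_R(F)$ adjacency matrix. Isomorphisms of $p$-graphs are required to preserve sides and weights.

Suppose that $F_1,\dots,F_m$ are of the same \emph{kind}, that is, all bipartite or all non-bipartite. Their \emph{product} has sides $\prod_jV_L(F_j)$ and $\prod_jV_R(F_j)$, coordinatewise adjacency, and weights $\prod_j\omega_{F_j}\circ\pr_j$. It is a $p$-graph of the same kind. Indeed, its neighbourhoods are products of nonempty neighbourhoods. Also, two vertices on one side of a factor are joined by walks of every large even length, and of every large length in the non-bipartite case. The empty product is an edge or a looped vertex, according to the kind, with weights 1.

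A $p$-graph is \emph{trivial} if each side has one vertex. By thinness, both sides of a nontrivial $p$-graph have at least two vertices. A nontrivial $p$-graph is \emph{prime} if it is not isomorphic to a product of two nontrivial ones. Every nontrivial $p$-graph is a product of primes.

A \emph{biclique} of $F$ is a pair $(S,T)$ of nonempty sets $S\sse V_L(F)$, $T\sse V_R(F)$ with $S^\perp=T$ and $T^\perp=S$. Put
\begin{gather*}
\beta_\tw(F)=\max\{|V_L(F)|,|V_R(F)|\},\qquad
\beta_\ctw(F)=\operatorname{rank}_{\Fp}M_F,\\
\beta_\cw(F)=\text{the number of bicliques of }F.
\end{gather*}
All three equal 1 if $F$ is trivial. Otherwise $M_F$ has two distinct nonzero rows, and all three are at least 2.

\textbf{Complexity assumptions.}
The class $\#_p\mathrm P$ consists of the $\#\mathrm P$ functions reduced modulo $p$, and hardness refers to Turing reductions. The problem $\#_p\mathsf{SAT}$ of counting the satisfying assignments of a CNF modulo $p$ is $\#_p\mathrm P$-complete. \emph{Randomized SETH} states that there is no $\delta>0$ such that, for every $d$, satisfiability of $d$-CNFs with $n$ variables has a bounded-error algorithm with running time $O((2-\delta)^n)$. Calabro et al.\ \cite{CIKP} proved that this hypothesis is unchanged if the formula is promised to have at most one solution. It therefore excludes an algorithm for $\#_p\mathsf{SAT}$ that runs in time $(2-\delta)^n|\Phi|^{O(1)}$ on formulas $\Phi$ with $n$ variables.

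\section{Outline of the proof}\label{sec:outline}

By the Chinese Remainder Theorem we may treat each maximal prime power $q=p^r$ dividing $k$ separately. We first remove the cancellations caused by automorphisms, and then those caused by twins.

A \emph{reduced $q$-expansion} of $H$ is a set $\mathcal K$ of pairwise non-isomorphic connected induced subgraphs of $H$, with integers $c_K$, such that $c_K|\Aut(K)|\not\equiv0\pmod q$ for all $K\in\mathcal K$ and
\begin{equation}\label{eq:expansion}
\hom(G,H)\equiv\sum_{K\in\mathcal K}c_K\,\hom(G,K)\pmod q\qquad\text{for all connected }G.
\end{equation}
For $q=p$ one can take the components of $H^{*p}$ with their multiplicities.

\begin{lemma}\label{lem:expansion}
Every graph has a reduced $q$-expansion.
\end{lemma}

\begin{proof}
The components of $H$, with their multiplicities, satisfy \eqref{eq:expansion}. Take a largest $K$ with $q\mid c_K|\Aut(K)|$, and let $P$ be a Sylow $p$-subgroup of $\Aut(K)$. Then $q\mid c_K|P|$. The group $P$ acts on the homomorphisms $G\to K$. Those with trivial stabilizer form orbits of size $|P|$, and so contribute nothing to \eqref{eq:expansion}. The others are those whose image lies in the fixed point set of some $\pi\in P\setminus\{\id\}$. By inclusion--exclusion their number is an integer combination, independent of $G$, of homomorphism counts to proper induced subgraphs of $K$. Split these subgraphs into components, substitute them for $K$, and collect isomorphic terms. This removes $K$ and changes only the coefficients of smaller graphs, so the process terminates.
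\end{proof}

\begin{lemma}\label{lem:twins}
Let $Z$ be a twin class of $K$, and let $S$ be a set of unpinned vertices of $G$. The number of homomorphisms $G\to K$ for which $S$ is exactly the set of unpinned vertices mapped to $Z$ is divisible by $|Z|^{|S|}$.
\end{lemma}

\begin{proof}
The images of the vertices of $S$ can be changed independently within $Z$.
\end{proof}

To \emph{peel} $K$, repeatedly delete a twin class of the current graph whose size is divisible by $p$, until there is none. Denote the result by $K^\circ$. The components of the twin quotient of $K^\circ$ that have an edge, with weights reduced modulo $p$, are $p$-graphs. We call them the \emph{$p$-components} of $K$. Write each nontrivial one as a product of primes, and call these primes the \emph{$p$-factors} of $K$.

\begin{definition}\label{def:beta}
For each maximal prime power $q=p^r$ dividing $k$, fix a reduced $q$-expansion of $H$, and fix the $p$-factors of its members. The number $\beta_\wid(H,k)$ is the maximum of $\beta_\wid(F)$ over all these factors $F$, or 1 if there are none.
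\end{definition}

We prove Theorem~\ref{the:main} for every way of making these choices. The lower bounds pass through the following problem with pinned vertices.

\prob{$\parthom pK$}{a $V(K)$-labelled graph $G$}{$G(K,\id)\pmod p$.}

For a suitable member $K$ of an expansion, the chain of reductions is
\[
\#_p\mathsf{SAT}\ \le\ \parthom pK\ \le_T\ \ghomk qH\ \le_T\ \ghomk kH .
\]
Section~\ref{sec:reduction} gives the first reduction, assuming that certain gadgets exist. Section~\ref{sec:products} proves that they do. Section~\ref{sec:hardness} gives the second reduction, which increases the width only by a constant; the third is immediate. The algorithms are in Section~\ref{sec:algorithms}.

\section{Hardness gadgets}\label{sec:reduction}

In this section and the next, all $p$-graphs are of one kind and arithmetic is in $\Fp$.

A \emph{type} is a sequence $\sg\in\{L,R\}^t$, $t\ge1$. A tuple $a$ of vertices of a $p$-graph $X$ has type $\sg$ if $a_i\in V_{\sg_i}(X)$ for all $i$. A \emph{gadget} of type $\sg$ is a connected loopless graph $J$ with distinct, pairwise non-adjacent \emph{terminals} $x_1,\dots,x_t$. In the bipartite case we also require $J$ to be bipartite, with $x_i$ on side $\sg_i$. For a tuple $a$ of type $\sg$ put
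\[
J(X,a)=\sum_\vf\ \prod_{v\text{ not a terminal}}\omega_X(\vf(v)),
\]
where $\vf$ ranges over the homomorphisms $J\to X$ with $\vf(x_i)=a_i$ for all $i$. A homomorphism to a product is a tuple of homomorphisms to the factors. Hence for $X=F_1\times\dots\times F_m$, including the case $m=0$,
\begin{equation}\label{eq:mult}
J(X,a)=\prod_jJ(F_j,\pr_ja).
\end{equation}

\begin{definition}[Hardness gadgets]\label{def:gadgets}
Let $C=F_1\times\dots\times F_m$. A \emph{product function} is a function on the tuples of some type in $C$ that has the form $f(a)=\prod_jf_j(\pr_ja)$. A \emph{hardness gadget} for $f$ is a gadget $J$ whose terminals are a \emph{frame} $(z_c)_{c\in V(C)}$ followed by $x_1,\dots,x_t$, such that
\[
J(C,(\id,a))=f(a)\qquad\text{for all }a.
\]
Here $\id$ sends $z_c$ to $c$. We say that $C$ \emph{has hardness gadgets} if every product function has one.
\end{definition}

By \eqref{eq:mult}, no other function can have a hardness gadget. The following reduction uses the grid layout and the grouping of variables of \cite{LMS}.

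\begin{theorem}\label{the:reduction}
Let $C=F_1\times\dots\times F_m$ have hardness gadgets, and let $b=\beta_\wid(F_1)$. Fix positive integers $\ell,\mu$ with $2^\mu\le b^\ell$. From a CNF $\Phi$ with $n$ variables one can construct in polynomial time a gadget $G$, whose terminals form a frame, such that
\begin{enumerate}
\item[(1)] $G(C,\id)$ is the number of satisfying assignments of $\Phi$ modulo $p$;
\item[(2)] $G$ has maximum degree $O(1)$ and comes with a $\wid$-decomposition of width $\ell\lceil n/\mu\rceil+O(1)$, which is a path decomposition if $\wid=\tw$.
\end{enumerate}
Item (2) remains true after a fixed labelled graph is glued to the terminals of $G$.
\end{theorem}

\begin{proof}
We first express the count as the value of a network. Its wires carry symbols from $\{0,\dots,b-1\}$, and each node has a function of the symbols on its wires. The value of the network is the sum, over all assignments of symbols, of the product of the node functions.

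Divide the variables into $g=\lceil n/\mu\rceil$ groups of size at most $\mu$. Encode the assignments of each group injectively by words of $\ell$ symbols. Take a node $(i,j)$ for each group $i$ and each clause $j$. Run a bundle of $\ell$ wires from $(i,j)$ to $(i,j+1)$, and one vertical wire from $(i,j)$ to $(i+1,j)$. The function at $(i,j)$ counts the assignments $\alpha$ of group $i$ with two properties:
\begin{itemize}
\item each bundle at this node carries the code of $\alpha$;
\item the vertical wires carry bits, and the outgoing bit is 1 exactly when the incoming bit is 1 or $\alpha$ satisfies clause $j$.
\end{itemize}
The missing incoming bit at $i=1$ is taken to be 0, and the missing outgoing bit at $i=g$ is taken to be 1. The value of this network is the number of satisfying assignments. Order the nodes by $j$ and then by $i$. Every wire goes forward, and at most $\ell g+1$ wires pass over any gap.

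Each wire will be replaced by a \emph{link}, a small graph with a tuple of \emph{senders} and a tuple of \emph{receivers}. Write $F=F_1$.
\begin{itemize}
\item For $\tw$ the link is one vertex, which is both sender and receiver. It is assigned to the larger side of $F$.
\item For $\ctw$ it is an edge, with the sender on side $L$ and the receiver on side $R$.
\item For $\cw$ it is a complete bipartite graph, with $|V(F)|$ senders on side $L$ and $|V(F)|$ receivers on side $R$.
\end{itemize}
Let $\Lambda_F(a,a')$ be 1 if giving values $a$ to the senders and $a'$ to the receivers defines a homomorphism from the link to $F$, and 0 otherwise.

\smallskip\noindent
{\sc Claim 1.} There are functions $\vf_i,\psi_i$, $0\le i<b$, such that
\begin{equation}\label{eq:dual}
\sum_{a,a'}\vf_i(a)\,\Lambda_F(a,a')\,\psi_j(a')=
\begin{cases}1&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}

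\begin{proof}[Proof of Claim 1]
It suffices to show that $\Lambda_F$ has rank at least $b$. For $\tw$ it is the $b\times b$ identity matrix, and for $\ctw$ it is $M_F$. For $\cw$, associate with each biclique $(S,T)$ a row listing the elements of $S$ and a column listing those of $T$, with repetitions. The entry in the row of $(S,T)$ and the column of $(S',T')$ is 1 exactly when $S\sse S'$. In a suitable order this submatrix is unitriangular.
\end{proof}

Fix a side-respecting homomorphism from the link to each of $F_2,\dots,F_m$. Lift $\vf_i$ and $\psi_i$ to $C$ by letting them vanish unless coordinates $2,\dots,m$ agree with these homomorphisms. Then \eqref{eq:dual} holds with $\Lambda_C$ in place of $\Lambda_F$.

Now we build $G$. Create a link for every wire, an initial frame, and one more frame after each node. The initial frame is the set of terminals of $G$. To a node with function $h$ we attach the function
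\[
f=[\,y=\id\,]\cdot\sum_{s}h(s)\prod_{e\text{ outgoing}}\vf_{s(e)}(a_e)\prod_{e\text{ incoming}}\psi_{s(e)}(a'_e).
\]
Here $s$ assigns symbols to the wires at the node, $a_e$ and $a'_e$ are the values of the senders and receivers of $e$, and $y$ is the value of the frame after the node. Every vertex created so far, apart from the initial frame, is an argument of some such $f$. Divide the first such $f$ by the weight $\omega_C$ of that argument.

In each $f$ all summands depend on coordinates $2,\dots,m$ in the same way, so $f$ is a product function. Insert a hardness gadget for $f$, using the frame before the node as its frame. Only finitely many functions $f$ can occur, so the gadgets have size $O(1)$. The resulting graph $G$ is connected through the frames, respects the sides, and has degree $O(1)$.

\smallskip\noindent
{\sc Claim 2.} $G(C,\id)$ equals the value of the network.

\begin{proof}[Proof of Claim 2]
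Sum first over the non-terminal vertices of the inserted gadgets. If the frame before a node has value $\id$, its gadget contributes $f$, which vanishes unless the next frame has value $\id$. By induction, only the terms in which all frames have value $\id$ remain. The weights of the frame and link vertices cancel against the divisions. Now sum over the vertices of each link. By \eqref{eq:dual}, this forces the symbols at the two ends of its wire to be equal.
\end{proof}

It remains to bound the width. We go through the nodes in order.

For $\tw$, the bag of a node consists of its gadget and the link vertices of the wires passing over it. For $\ctw$, list the vertices gadget by gadget, each at its first occurrence. Apart from $O(1)$ edges, every edge over a gap is the link of a wire passing over the current node.

For $\cw$, keep one colour for the senders of each unfinished wire, and one for all finished vertices. Give individual colours to the vertices of the current gadget and add its edges. Join each receiver to the colour of its wire. Then recolour the senders and the finished vertices, leaving individual colours only on the next frame.

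In each case the width is $\ell g+O(1)$. The initial frame meets only the first gadget, so a fixed graph glued to it can be treated as part of that gadget.
\end{proof}

\section{Hardness gadgets and direct products}\label{sec:products}

We show that every product of primes has hardness gadgets. Two facts are needed: isomorphisms between such products only permute the factors, and isomorphisms can be counted by gadgets.

\subsection{Isomorphisms of products}

We use the strict refinement theorem for posets.

\begin{theorem}[Hashimoto \cite{Hashimoto}, see also \cite{CJT}]\label{the:hashimoto}
Let $P$ be a finite poset with connected comparability graph and with two product decompositions $P=\prod_iP_i=\prod_jQ_j$. Then there is a decomposition $P=\prod_{i,j}P_{ij}$ with the following property. Two elements have the same $P_i$-coordinate if and only if they agree in all coordinates of row $i$, and they have the same $Q_j$-coordinate if and only if they agree in all coordinates of column $j$.
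\end{theorem}

For unweighted graphs the next lemma is known, see \cite{McKenzie,BK}. We give a proof that covers weights and both kinds of graphs.

\begin{lemma}[\textbf{Refinement}]\label{lem:refinement}
Let $\vf:\prod_iA_i\to\prod_jB_j$ be an isomorphism between products of prime $p$-graphs. Then there are a bijection $i\mapsto j(i)$ and bijections $\pi_i:V(A_i)\to V(B_{j(i)})$ such that $\pr_{j(i)}\vf(x)=\pi_i(\pr_ix)$ for all $x$.
\end{lemma}

\begin{proof}
If one product is empty then so is the other. Otherwise identify both, by $\vf$, with one $p$-graph $X$. Let $P(X)$ be the set of its bicliques, ordered by inclusion of their left parts. In a product we have $S^\perp=\prod_i(\pr_iS)^\perp$, so the bicliques of a product are exactly the products of bicliques. Thus
\[
P(X)=\prod_iP(A_i)=\prod_jP(B_j).
\]
For $x\in V_L(X)$ and $y\in V_R(X)$ put
\[
\lambda(x)=(N(x)^\perp,N(x)),\qquad\rho(y)=(N(y),N(y)^\perp).
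\]
These maps are injective by thinness, and they act coordinatewise in both decompositions. Moreover, $\lambda(x)\le\rho(y)$ if and only if $xy$ is an edge. The bipartite graph with biadjacency matrix $M_X$ is connected, and every biclique $(S,T)$ lies above $\lambda(x)$ for $x\in S$. Hence $P(X)$ is connected, and Theorem~\ref{the:hashimoto} gives $P(X)=\prod_{i,j}P_{ij}$.

The set $\lambda(V_L(X))$ is a product of sets over the columns, so its projection to each row is a product over the cells of that row. It is also the product of its projections to the rows. Therefore $\lambda(V_L(X))=\prod_{i,j}D_{ij}$, and likewise $\rho(V_R(X))=\prod_{i,j}D'_{ij}$. Two vertices are adjacent if and only if $\le$ holds in every cell. In the bipartite case, let $X_{ij}$ be the bipartite graph whose sides are copies of $D_{ij}$ and $D'_{ij}$ and whose adjacency is $\le$.

In the non-bipartite case, $\lambda(x)$ and $\lambda(x')$ agree in cell $(i,j)$ if and only if some vertex has the $A_i$-coordinate of $x$ and the $B_j$-coordinate of $x'$. The same holds for $\rho$, so we may identify $D_{ij}$ with $D'_{ij}$. The relation between them is then a projection of the adjacency relation of $X$. It is therefore symmetric, and defines a graph $X_{ij}$.

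In both cases, ignoring weights, $A_i=\prod_jX_{ij}$ and $B_j=\prod_iX_{ij}$. Each $X_{ij}$ is a direct factor of $X$, so it is connected, thin and of the same kind.

Finally, on either side of $X$ fix all coordinates outside row $i$. Then $\omega_X$ becomes a nonzero multiple of $\omega_{A_i}$. It also equals $\prod_j\omega_{B_j}$, whose $j$th term now depends only on cell $(i,j)$. So the $X_{ij}$ can be weighted to make $A_i=\prod_jX_{ij}$ a product of $p$-graphs. Since $A_i$ is prime, exactly one $X_{ij}$ in row $i$ is nontrivial. By symmetry the same is true of each column. The nontrivial cells give the required bijections.
\end{proof}

\subsection{Counting isomorphisms}

\begin{lemma}[\textbf{Counting}]\label{lem:counting}
Let $X$ be a $p$-graph and $\xi$ a tuple of type $\sg$. There is a linear combination $Q$ of gadgets of type $\sg$ with the following property. For every $p$-graph $X'$ with $|V(X')|\le|V(X)|$ and every tuple $\xi'$ of type $\sg$ in it, $Q(X',\xi')$ is the number, modulo $p$, of isomorphisms $X\to X'$ taking $\xi$ to $\xi'$.
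\end{lemma}

\begin{proof}
Let $e:V(X)\to\{2,3,\dots\}$. Take $e(v)$ copies of each vertex $v$ of $X$, each said to \emph{represent} $v$, and terminals $x_i$ representing $\xi_i$. Consider the pairs of distinct vertices that are not both terminals. Call such a pair \emph{positive} if the represented vertices are adjacent in $X$, and \emph{negative} otherwise. The positive pairs are the edges of a gadget $J_e$. Put
\[
Q_e=\sum_U(-1)^{|U|}(J_e+U),
\]
where $U$ ranges over the sets of negative pairs. In the bipartite case omit the terms that violate the bipartition; they have no homomorphism to $X'$. By inclusion--exclusion, $Q_e(X',\xi')$ is the total weight of the maps $\psi$ that send the terminals to $\xi'$, positive pairs to edges, and negative pairs to non-edges.

Consider such a map $\psi$ and copies of two different vertices $v,v'$. By thinness some $u$ is adjacent to exactly one of $v,v'$. Since $e(u)\ge2$, some copy of $u$ differs from both chosen copies. Hence the chosen copies have different images. As $|V(X')|\le|V(X)|$, it follows that $\psi$ sends all copies of $v$ to one vertex $\vf(v)$, and that $\vf$ is a bijection. It is an isomorphism of the underlying graphs; for loops, use two copies of one vertex. The pairs containing $x_i$ show that $\xi'_i$ and $\vf(\xi_i)$ are twins, so they are equal. In particular $\vf$ preserves sides. Conversely, every isomorphism $\vf$ of the underlying graphs with $\vf(\xi)=\xi'$ gives one such $\psi$. Summing over these $\vf$, we obtain
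\[
Q_e(X',\xi')=\sum_\vf\prod_v\omega_{X'}(\vf(v))^{e(v)}.
\]
The polynomial
\[
\prod_v\frac{Y_v^2}{\omega_X(v)^2}\Bigl(1-\bigl(Y_v-\omega_X(v)\bigr)^{p-1}\Bigr)
\]
equals 1 if $Y_v=\omega_X(v)$ for all $v$, and 0 at all other points over $\Fp$. Each of its monomials has degree at least 2 in every variable. Replacing each monomial $\prod_vY_v^{e(v)}$ by $Q_e$ gives $Q$.
\end{proof}

\subsection{Realizing all product functions}

\begin{theorem}\label{the:realization}
Every product $C=F_1\times\dots\times F_m$ of prime $p$-graphs, $m\ge1$, has hardness gadgets.
\end{theorem}

\begin{proof}
Fix a type $\sg$. Let $I$ be the set of pairs $(j,a)$, where $j\in[m]$ and $a$ is a tuple of type $\sg$ in $F_j$. Consider the gadgets $J$ whose terminals are a frame followed by terminals of type $\sg$. Each defines a vector $u_J\in\Fp^I$ by
\[
u_J(j,a)=J(F_j,(\pr_j,a)),
\]
where $\pr_j$ sends the frame vertex $z_c$ to $\pr_jc$. By \eqref{eq:mult}, it suffices to prove that every vector in $\Fp^I$ has the form $u_J$.

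Suppose that some vector is missed. Its indicator function is given by a nonzero polynomial of degree at most $p-1$ in each variable, and this polynomial vanishes on all $u_J$. Let $\gamma_e$ be its coefficients, indexed by the exponent vectors $e\in\{0,\dots,p-1\}^I$.

For each $e$, let $X_e$ be the product that has, for every $(j,a)\in I$, exactly $e(j,a)$ factors equal to $F_j$ and marked $(j,a)$. Let $\xi_e$ be the tuple in $X_e$ whose projection to each factor marked $(j,a)$ is $(\pr_j,a)$. By \eqref{eq:mult}, the monomial with exponent $e$ takes the value $J(X_e,\xi_e)$ at $u_J$. Thus
\begin{equation}\label{eq:dependence}
\sum_e\gamma_e\,J(X_e,\xi_e)=0\qquad\text{for all }J.
\end{equation}

Consider an isomorphism $X_e\to X_{e'}$ taking $\xi_e$ to $\xi_{e'}$. By Lemma~\ref{lem:refinement} it carries a factor marked $(j,a)$ to one marked $(j',a')$, by a bijection $\pi$ such that
\[
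\pi(a)=a'\qquad\text{and}\qquad\pi(\pr_jc)=\pr_{j'}c\quad\text{for all }c\in V(C).
\]
If $j\ne j'$, we could change $\pr_{j'}c$ without changing $\pr_jc$, because $F_{j'}$ is nontrivial. So $j=j'$, the map $\pi$ is the identity, and $a=a'$. Hence $e=e'$, and the isomorphism is a permutation of equally marked factors. Every such permutation is an isomorphism fixing $\xi_e$, and there are $\prod_{(j,a)}e(j,a)!$ of them.

Choose $e$ with $\gamma_e\ne0$ for which $X_e$ has the most vertices. Apply \eqref{eq:dependence} to the combination $Q$ given by Lemma~\ref{lem:counting} for $(X_e,\xi_e)$. We obtain
\[
\gamma_e\prod_{(j,a)}e(j,a)!=0.
\]
This is impossible in $\Fp$, since all $e(j,a)$ are less than $p$.
\end{proof}

Theorem~\ref{the:realization-intro} is the case in which $m=1$, the graph is non-bipartite, and all weights are 1.

\section{The hardness of $\ghomk kH$}\label{sec:hardness}

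It remains to remove the pinned vertices. For a prime modulus this was done in \cite{GGR,GLS}, and for linear combinations of target graphs in \cite{LGCF}. The next lemma adapts the method to prime powers, where the members of an expansion may have automorphisms of order $p$.

\begin{lemma}[\textbf{Pinning}]\label{lem:pinning}
Let $q=p^r$, and let $K$ belong to a reduced $q$-expansion $\mathcal K$ of $H$. There are graphs $J_1,\dots,J_s$, labelled by a set containing $V(K)$, and integers $d_1,\dots,d_s$ such that for every $V(K)$-labelled graph $G$
\[
\sum_id_i\,\hom(G\cdot J_i,H)\equiv p^{r-1}G(K,\id)\pmod q.
\]
\end{lemma}

\begin{proof}
We use downward induction on $|V(K)|$ within $\mathcal K$. Consider pairs $(K',a)$ with $K'\in\mathcal K$ and $a:V(K)\to V(K')$. Say that such a pair \emph{imitates} $K$ if $J(K',a)\equiv J(K,\id)\pmod p$ for all $V(K)$-labelled graphs $J$.

Graphs in which all vertices are labelled can test equality and adjacency of two labels, including loops. So if $(K',a)$ imitates $K$, then $a$ embeds $K$ in $K'$ as an induced subgraph. Either $K'$ is larger than $K$, or $K'=K$ and $a\in\Aut(K)$.

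\smallskip\noindent
\textsc{Case 1.} Some pair $(K',a)$ with $K'$ larger than $K$ imitates $K$.

\smallskip
Identify $V(K)$ with its image under $a$, and enlarge the label set of $G$ to $V(K')$. Then $G(K,\id)\equiv G(K',\id)\pmod p$. The graphs and integers given by the induction hypothesis for $K'$ therefore work for $K$.

\smallskip\noindent
\textsc{Case 2.} Only the pairs $(K,a)$ with $a\in\Aut(K)$ imitate $K$.

\smallskip
Extend gluing bilinearly to integer combinations of labelled graphs. Its unit $E$ is the edgeless graph with one vertex for each label. For every pair $(K',a)$ that does not imitate $K$, choose $J$ with $J(K',a)\not\equiv J(K,\id)\pmod p$ and form
\[
\bigl(J-J(K',a)\,E\bigr)^{(p-1)q}.
\]
This combination has value 0 at $(K',a)$. By Euler's theorem it has value 1 modulo $q$ at $(K,\pi)$ for every $\pi\in\Aut(K)$. Let $\sum_id_iJ_i$ be the product of all these combinations and of the graph $K$ labelled by the identity. Because $K$ is connected, so is every $G\cdot J_i$. By \eqref{eq:glue} and \eqref{eq:expansion},
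\[
\sum_id_i\,\hom(G\cdot J_i,H)\equiv c_K|\Aut(K)|\cdot G(K,\id)\pmod q.
\]
Since $c_K|\Aut(K)|\not\equiv0\pmod q$, some multiple of it is congruent to $p^{r-1}$. Rescale the $d_i$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(2)]
By Definition~\ref{def:beta} there are a prime power $q=p^r$ dividing $k$, a member $K$ of its expansion, and a $p$-component $C=F_1\times\dots\times F_m$ of $K$, with all $F_j$ prime and $\beta_\wid(F_1)=\beta$. By Theorem~\ref{the:realization} we may apply Theorem~\ref{the:reduction} to $C$. Let $G$ be the graph it produces from a CNF $\Phi$.

Each $c\in V(C)$ is a twin class of $K^\circ$. Label $z_c$ by one member of this class, and enlarge the label set to $V(K)$. By Lemma~\ref{lem:twins}, peeling does not change the count modulo $p$, since no frame vertex is pinned to a deleted class. Counting homomorphisms to $K^\circ$ is the same as counting weighted homomorphisms to its twin quotient. The graph $G$ is connected apart from the added isolated vertices, so it is mapped to $C$. Hence
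\[
G(K,\id)\equiv G(C,\id)\pmod p.
\]
By Lemma~\ref{lem:pinning}, the number of satisfying assignments of $\Phi$ modulo $p$ can now be recovered from $O(1)$ instances of $\ghomk kH$. These have bounded degree and width $\ell\lceil n/\mu\rceil+O(1)$. Taking $\ell=\mu=1$ proves $\#_p\mathrm P$-hardness.

Given $\ve$, choose $\ell$ with $(\beta-\ve)^\ell<\beta^\ell/2$ and put $\mu=\lfloor\ell\log_2\beta\rfloor$. Then $(\beta-\ve)^\ell<2^\mu\le\beta^\ell$, so $(\beta-\ve)^{\ell/\mu}=2-\delta$ for some $\delta>0$. Let $\Delta$ be the degree bound for these $\ell$ and $\mu$. An algorithm with running time $(\beta-\ve)^w|G|^{O(1)}$ on graphs of degree at most $\Delta$ would solve $\#_p\mathsf{SAT}$ in time $(2-\delta)^n|\Phi|^{O(1)}$, contradicting randomized SETH.
\end{proof}

\section{The algorithms}\label{sec:algorithms}

\subsection{One factor}

The cutwidth algorithm below generalizes the use of rank in \cite{GMNS}. The clique-width algorithm is a counting version of the one in \cite{GHKOS}.

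\begin{lemma}\label{lem:dp}
Fix a $p$-graph $F$ and $q=p^r$. Suppose that $G$ is given with a $\wid$-decomposition of width $w$, and that every vertex $v$ is given a side of $F$ and an integer function $\omega_v$ on that side. Then the sum of $\prod_v\omega_v(\vf(v))$ over all side-respecting homomorphisms $\vf:G\to F$ can be computed modulo $q$ in time $\beta_\wid(F)^w|G|^{O(1)}$.
\end{lemma}

\begin{proof}
Put $b=\beta_\wid(F)$. Loops of $G$ and pinned vertices can be absorbed into the functions $\omega_v$. In the bipartite case we may assume that adjacent vertices have opposite sides, since otherwise the sum is 0.

\smallskip\noindent
\textsc{Case 1.} $\wid=\tw$. Each vertex has at most $b$ possible images, so the usual dynamic programming over the bags has the required running time.

\smallskip\noindent
\textsc{Case 2.} $\wid=\ctw$. Over the integers write $M_F=UU'+pM'$, where $U$ has $b$ columns and $U'$ has $b$ rows. Orient the edges of $G$, from $L$ to $R$ in the bipartite case, and expand the product of the entries of $M_F$ over all edges. Only the terms in which fewer than $r$ edges choose $pM'$ are nonzero modulo $q$. Enumerate these edges and the images of their ends, pin the ends, and delete the edges. There are polynomially many choices. For each one, up to a known scalar, it remains to compute
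\[
\sum_{\kappa:E(G)\to[b]}\ \prod_v\ \sum_a\omega_v(a)
\prod_{e\text{ leaving }v}U(a,\kappa(e))\prod_{e\text{ entering }v}U'(\kappa(e),a).
\]
Sweep along the order, keeping a table indexed by the values of $\kappa$ on the edges over the current gap. At a vertex $v$, for each $a$, first sum out the edges to earlier vertices and then introduce the edges to later ones. Add the results over $a$. No table has more than $b^w$ entries.

\smallskip\noindent
\textsc{Case 3.} $\wid=\cw$. Call the parts of bicliques \emph{closed sets}; each side has $b$ of them. If $Y$ and $Y^\perp$ are nonempty, then the \emph{closure} $Y^{\perp\perp}$ is the least closed set containing $Y$. Call a colour \emph{live} at a subexpression if its class is nonempty and takes part in a later join with a nonempty class. The vertices of a live class have a common neighbour in $G$. So they lie on one side, and their image under a homomorphism of $G$ has a closure.

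At each subexpression keep two tables, indexed by a closed set $Y_i$ for each live colour $i$. Table $T_=$ holds the total weight of the homomorphisms of the current graph for which the image of each live class $i$ has closure $Y_i$. Table $T_\sse$ holds the total weight of those for which that image is contained in $Y_i$. Either table is obtained from the other by applying a unitriangular integer matrix to each index in turn.

The tables of a single vertex are computed directly. At a disjoint union, multiply the two tables $T_\sse$ entrywise, each ignoring the colours absent from its graph. When $i$ is recoloured $j$, read $T_\sse$ with $Y_i=Y_j$. At a join of nonempty classes $i$ and $j$, the two images are completely adjacent if and only if their closures are. So keep the entries of $T_=$ with $Y_i\sse Y_j^\perp$, and sum out the colours that are no longer live. At the root no colour is live, and the only entry is the answer.
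\end{proof}

\subsection{Reduction to the factors}

\begin{lemma}\label{lem:algorithm}
Fix a graph $K$ and $q=p^r$. Let $b\ge1$ bound $\beta_\wid(F)$ for all $p$-factors $F$ of $K$. Then $\hom(G,K)$ can be computed modulo $q$ in time $b^w|G|^{O(1)}$ under any of the following conditions:
\begin{enumerate}
\item[(a)] $r=1$;
\item[(b)] every class deleted in peeling $K$ has, when it is deleted, at most one neighbour outside itself;
\item[(c)] the degree of $G$ is bounded by a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the peeling of $K$, maintaining the answer as a sum of counts for induced subgraphs of $G$ with pinned vertices. Let $Z$ be the next class to be deleted. By Lemma~\ref{lem:twins} we may disregard the homomorphisms that map $r$ or more unpinned vertices to $Z$.

Branch over the unpinned vertices that are mapped to $Z$ and over their images, and pin them. All remaining unpinned vertices must avoid $Z$. Next branch over the images of the unpinned neighbours of all vertices pinned to $Z$, and pin them too. These images must be neighbours of $Z$ outside $Z$. Discard a branch if some edge between pinned vertices is not preserved. Otherwise delete the vertices pinned to $Z$, which leaves an instance for the graph without $Z$.

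The first branching has polynomially many outcomes. Under (a) no vertex is ever pinned. Under (b) the second branching has at most one outcome. Under (c) the number of pinned vertices stays bounded. There are at most $|V(K)|$ rounds, so in each case we finish with polynomially many instances for $K^\circ$.

Replace $K^\circ$ by its twin quotient, weighting the image of each unpinned vertex by the size of its class. Treat the components of an instance separately; those without edges are immediate. For any other component, sum over the $p$-component $C$ to which it is mapped, and over the at most two choices of sides. Write $C=F_1\times\dots\times F_m$ with prime factors, or with a single trivial factor if $C$ is trivial. Lift the weights of the $F_j$ to integer functions $\omega_j$. The class sizes then have the form
\[
\prod_j\omega_j\circ\pr_j+p\eta
\]
for an integer function $\eta$. Expand the product of these weights over the unpinned vertices. Only the terms in which fewer than $r$ vertices choose $p\eta$ matter. Enumerate these vertices and their images, and pin them. Each resulting sum is a known scalar times a product of $m$ sums, one for each $F_j$. Lemma~\ref{lem:dp} computes them, since a decomposition of $G$ restricts to any induced subgraph without increasing its width.
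\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(1)]
We may assume that $G$ is connected. By the Chinese Remainder Theorem and \eqref{eq:expansion}, it suffices to apply Lemma~\ref{lem:algorithm} to each member $K$ of each expansion. If $k$ is a product of distinct primes, (a) holds. If the degree is bounded, (c) holds. If $H$ is square-free, so is $K$. A deleted class contains at least two twins, and two neighbours outside the class would form a 4-cycle with them. So (b) holds.
\end{proof}

\begin{example}\label{exa:colouring}
Let $H=K_h$ be a complete graph and let $k$ be arbitrary. Every member of an expansion is complete, so nothing is peeled and (b) holds. The bounds are therefore tight on unrestricted inputs. Let $j$ be the largest integer such that $k$ does not divide $h(h-1)\cdots(h-j+1)$. Substituting complete graphs for $G$ in \eqref{eq:expansion} shows that the largest member of any expansion is $K_j$ (there is none if $j=0$). For $i\ge3$ the graph $K_i$ is prime, since two nontrivial factors would both need loops. Thus the problem is polynomial if $j\le2$, and otherwise $\beta_\tw=j$ and $\beta_\cw=2^j-2$. For $h=10$ and $k=16,32,64$ we get $j=2,4,6$.
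\end{example}

\begin{example}\label{exa:limit}
Take a loopless graph $F$ with $\beta_\tw(F,p)>1$. Form $H$ by replacing each vertex of $F$ with $p$ twins, and then adding an independent set $Z$ of $p$ vertices, all adjacent to the first twin of every vertex. Peeling removes $Z$ and then everything else. By Lemma~\ref{lem:algorithm}(c), applied to $H$ itself, $\ghomk{p^2}H$ is polynomial for every fixed degree bound.

Now let $G$ have no vertex adjacent to all the others, and obtain $G^+$ by adding such a vertex $u$. The homomorphisms $G^+\to H$ that map no vertex to $Z$, or at least two, contribute 0 modulo $p^2$. So do those that map only a vertex $v\ne u$ to $Z$, because $v$ and a non-neighbour of $v$ each have $p$ interchangeable images. Hence
\[
\hom(G^+,H)\equiv p\cdot\hom(G,F)\pmod{p^2}.
\]
The condition on $G$ holds for all large graphs of bounded degree. By Theorem~\ref{the:main}(2) for $F$, the problem $\ghomk{p^2}H$ is $\#_p\mathrm P$-hard on unrestricted inputs.
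\end{example}

\end{document}
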